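# A regular normal form for Thompson's group V

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thompson's group $V$ is the group of homeomorphisms of the Cantor set given by finitely many prefix replacements. We prove that it has a rational cross-section, that is, a regular language of words containing exactly one representative of each element. The language is explicit and uses eight letters. A word describes a machine which cuts the domain into cones from left to right and grafts them one by one onto an unrooted tree. The words representing elements of the subgroups $F$ and $T$ form regular sublanguages.

**Contents**

1. Introduction
2. The ideas of the construction
3. The modular group and its charts
4. Cutting the Cantor set from left to right
5. Stages and their codes
6. The normal form
7. Some open questions
8. The letters and maps of this paper

## 1. Introduction

Groups with a regular language of normal forms were studied by Gilman [Gi], who called such a language a rational cross-section. An automatic structure provides one [ECH], and so does a finite complete rewriting system or an autostackable structure [BHH]. Guba and Sapir constructed a rational cross-section of Thompson's group $F$ [GS], which was later used to show that $F$ is autostackable [CGH]. In the other direction, Bodart proved that several groups with solvable word problem have none [Bo]. One of them is the Houghton group $H_2$, generated by the shift of $\mathbb Z$ and a transposition, and this group embeds in Thompson's group $V$ [Rö].

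These results leave open the case of $V$ itself. Its usual normal form is a reduced pair of trees together with a permutation of the leaves [CFP]. Birget turned it into short words in a finite generating set [Bi], but with no regularity statement. We know of no earlier rational cross-section of $V$.

Our main result is the following (Theorem 6.5): *Thompson's group $V$ has a rational cross-section.* We obtain it from an explicit unique factorization of the elements of $V$ (Theorem 6.4). We also show that $F$ and $T$ are cut out of this language by regular conditions (Proposition 6.6).

The construction borrows several known devices:

- trees equipped with a moving pointer, as in the forest diagrams of Belk and Brown [BB] and in Huet's zipper [Hu];
- the growth of a binary tree by grafting leaves onto edges, as in Rémy's algorithm [Ré];
- the embedding of the modular group in $T$ (see [Im]).

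All the proofs are given in full.

The paper is arranged as follows. Section 2 gives the definitions and explains the construction informally. Section 3 describes the moves of the pointer, and Section 4 the cutting of the domain. In Section 5 we show that every intermediate state of the machine is reached by exactly one reduced run. In Section 6 we decide when the machine must stop, and we deduce the normal form. Section 7 lists what remains unproved, and Section 8 collects the notation.

## 2. The ideas of the construction

### 2.1. The group and the problem

Let $C=\{0,1\}^{\mathbb N}$, with the lexicographic order. For a finite binary word $w$, let $[w]:C\to C$ be the map $\xi\mapsto w\xi$. Its image $wC$ is called a *cone*. Maps are composed from right to left, so that $[uv]=[u][v]$.

**Definition 2.1.** A homeomorphism $f$ between clopen subsets of $C$ is *tabular* if its domain is a finite disjoint union of cones $wC$ such that each $f[w]$ has the form $[w']$. The tabular homeomorphisms of $C$ form the group $V$. Those preserving the order form the subgroup $F$, and those preserving the associated cyclic order form the subgroup $T$.

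Tabular maps are closed under composition, inversion and restriction to clopen sets.

**Definition 2.2.** Let $A$ be a finite set of elements of a group $G$. A *rational cross-section* of $G$ is a regular language $L\subset A^*$ which the product map $A^*\to G$ sends bijectively onto $G$.

Substituting words for letters shows that its existence does not depend on the choice of a finite generating set.

### 2.2. An informal description of the machine

An element of $V$ cuts $C$ into cones and reassembles them. Think of the half $0C$ as a register holding the part of the domain not yet cut off. The half $1C$ holds the pieces already assembled. One step cuts off the next piece, grafts it onto the assembled part, and moves a pointer to the place where the next graft will be made.

A finite automaton cannot count, and a naive version of this procedure needs counting in two places.

First, the pointer should not go above the root of the tree or below its leaves. We remove both restrictions. The assembled part is regarded as the set of ends of an unrooted trivalent tree, and grafts are allowed inside pieces placed earlier. Every path of the pointer is then legal, and these paths are the elements of the modular group.

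Second, the machine should stop exactly when the tree of the domain is exhausted. We let it stop earlier, and treat all that remains as one last piece.

These freedoms give many descriptions of the same element. We select one by taking every piece as large as possible, starting with the last. The point of the proof is that a finite automaton can detect a failure of maximality.

## 3. The modular group and its charts

Define $\alpha,\beta\in T$ by
$$\alpha[0]=[1],\quad \alpha[1]=[0],\qquad \beta[0]=[10],\quad\beta[10]=[11],\quad\beta[11]=[0].$$
Let $\Gamma$ be the subgroup they generate. Set $\lambda=\alpha\beta$ and $\mu=\alpha\beta^{-1}$. Then
$$\lambda[0]=[00],\quad\lambda[10]=[01],\quad\lambda[11]=[1],\qquad \mu[0]=[01],\quad\mu[10]=[1]. \tag{1}$$

A word in $\alpha,\beta,\beta^{-1}$ is *alternating* if its letters alternate between $\alpha$ and $\beta^{\pm1}$. The empty word is alternating.

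**Proposition 3.1.** *Every $\gamma\in\Gamma$ is represented by a unique alternating word, and is determined by the set $\gamma(0C)$. Either $\gamma[0]=[w]$ for a nonempty word $w$, and every nonempty $w$ occurs, or $\gamma(0C)$ is the complement of a cone $wC$ with $|w|\ge2$.*

*Proof.* Since $\alpha^2=\beta^3=1$, every element is represented by an alternating word. For a binary word $w$, let $e_w$ be the product obtained by replacing $0$ with $\lambda$ and $1$ with $\mu$. By (1) and induction, $e_w[0]=[0w]$.

After cancellation of $\alpha^2$, the alternating words correspond bijectively to the expressions $\alpha^\varepsilon e_w\alpha^\delta$, where $\varepsilon,\delta\in\{0,1\}$ and $\delta=0$ if $w$ is empty. If $\delta=0$, the element $\gamma$ so represented satisfies $\gamma[0]=[\varepsilon w]$. If $\delta=1$, then $\gamma(0C)$ is the complement of $\varepsilon wC$. Such a complement meets both $0C$ and $1C$, so it is not the cone of a nonempty word. Different expressions therefore give different sets $\gamma(0C)$. ∎

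**Definition 3.2.** A *chart* is a map $C\to C$ of the form $\gamma[0]$ with $\gamma\in\Gamma$.

A chart is never surjective, and it determines $\gamma$. The group $\Gamma$ permutes the charts by composition on the left.

**Proposition 3.3.**

1. *If $\chi$ is a chart and $w$ is a word, then $\chi[w]$ is a chart.*
2. *If $\chi,\chi'$ are charts and $\chi(C)\subset\chi'(C)$, then $\chi=\chi'[w]$ for some word $w$.*
3. *Let $\varphi:C\to C$ satisfy $\varphi[1]=[0]$. Then $\varphi$ is a chart if and only if $\varphi[0]=[11]$. In that case $\varphi=\mu^{-1}[0]$.*

*Proof.* The first assertion follows from $\gamma[0][w]=\gamma e_w[0]$.

For the second we may assume $\chi'=[0]$. Then the image of $\chi$ misses $1C$, so $\chi=[0w]$ by Proposition 3.1.

For the third, suppose $\varphi=\gamma[0]$. Then $[0]=\varphi[1]=\gamma\mu[0]$, so $\gamma=\mu^{-1}=\beta\alpha$. Conversely, the chart $\mu^{-1}[0]=\beta[1]$ satisfies $\beta[10]=[11]$ and $\beta[11]=[0]$. ∎

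## 4. Cutting the Cantor set from left to right

A binary word is *proper* if it contains a $0$. For a proper word $u$, let $D(u)$ be the union of $uC$ and of all points to its left. A set of this form is a *segment*, and we say that $u$ *ends* the segment $D(u)$.

The words ending a given segment are the words $w01^j$, $j\ge0$, for a unique $w$. In particular, a word with last letter $0$ is the shortest word ending its segment. Segments are totally ordered by inclusion.

**Definition 4.1.** For each proper word $u$, define an increasing tabular homeomorphism $\sigma_u:C\to C\setminus D(u)$ recursively:

- $\sigma_{u1}=\sigma_u$ if $u$ is proper;
- $\sigma_{w0}=[w1]$ if $w$ is not proper;
- $\sigma_{w0}[0]=[w1]$ and $\sigma_{w0}[1]=\sigma_w$ if $w$ is proper.

This map depends only on the segment $D=D(u)$, and we also write it $\sigma_D$. Let $u^+$ be the word defined by $\sigma_u[0]=[u^+]$. A word of the form $u^+$ is called a *successor*.

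For $u=w01^j$ we have $u^+=w1$ if $w$ is proper, and $u^+=w10$ otherwise. Two consequences will be used repeatedly:

- every proper word with last letter $1$ is a successor;
- a word $w0$ with $w$ proper is never a successor.

**Proposition 4.2.** *Let $u$ be a proper word.*

1. *The proper words whose cones begin immediately after $D(u)$ are the words $u^+0^a$, $a\ge0$.*
2. *For $v=u^+0^a$ we have $\sigma_u\lambda^a[0]=[v]$ and $\sigma_u\lambda^a[1]=\sigma_v$. In particular $\sigma_{u^+}=\sigma_u[1]$.*
3. *For $v=0^{a+1}$ we have $\lambda^a[0]=[v]$ and $\lambda^a[1]=\sigma_v$.*

*Proof.* Write $u=w01^j$. The cones beginning immediately after $D(u)$ are those of the words $w10^b$. Such a word fails to be proper only if $b=0$ and $w$ is not proper. This proves the first assertion.

For $a=0$, the other two assertions follow from Definition 4.1. For the induction step, let $\varphi$ satisfy $\varphi[0]=[v]$ and $\varphi[1]=\sigma_v$, with $v$ proper. By (1),
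$$\varphi\lambda[0]=[v0],\qquad\varphi\lambda[10]=[v1],\qquad\varphi\lambda[11]=\sigma_v .$$
The last two equalities say that $\varphi\lambda[1]=\sigma_{v0}$. ∎

## 5. Stages and their codes

### 5.1. Grafting

**Definition 5.1.** A *stage* is a tabular homeomorphism $t:D\to C$ whose domain is a segment. It is *basic* if $D$ is a cone $uC$ and $t[u]$ is the identity. In that case $u=0^{a+1}$ for some $a\ge0$.

The *last word* of a stage $t$ is the shortest word $v$ ending $D$ such that $t[v]$ is a chart.

The last word exists, because $t[v]$ is a chart for every sufficiently long $v$ ending $D$. By Proposition 3.3(1), the words $v'$ ending $D$ for which $t[v']$ is a chart are exactly the words $v1^j$, $j\ge0$. The last word of the basic stage on $uC$ is $u1$.

**Definition 5.2.** Let $t$ be a stage with domain $D(u)$, let $a\ge0$ and let $\gamma\in\Gamma$. Put $v=u^+0^a$. The *graft* $t*(a,\gamma)$ is the stage $t'$ with domain $D(v)=D(u)\sqcup vC$ given by
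$$t'[v]=\gamma[0],\qquad t'|_{D(u)}=\gamma[1]\,t .$$

**Proposition 5.3.** *With this notation, $v$ fails to be the last word of $t'$ if and only if $v=w1$ for some $w$ with $t[w0]=[1]$.*

*Proof.* The map $t'[v]$ is a chart. If $v$ has last letter $0$, no shorter word ends $D(v)$.

Suppose $v=w1$. Then $w0$ ends $D(u)$, and $v$ is not the last word precisely when $t'[w]$ is a chart. The map $\varphi=\gamma^{-1}t'[w]$ satisfies $\varphi[1]=[0]$ and $\varphi[0]=[1]\,t[w0]$. By Proposition 3.3(3), it is a chart if and only if $t[w0]=[1]$. ∎

### 5.2. Reduced codes

**Definition 5.4.** A *code* of length $k\ge1$ is a sequence $(a_1;\,a_2,\gamma_2;\,\dots;\,a_k,\gamma_k)$ with $a_i\ge0$ and $\gamma_i\in\Gamma$. It defines words $u_i$ and stages $t_i$ as follows. Put $u_1=0^{a_1+1}$, let $t_1$ be the basic stage on $u_1C$, and for $i\geq2$ put
$$u_i=u_{i-1}^+0^{a_i},\qquad t_i=t_{i-1}*(a_i,\gamma_i).$$
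We call the sequence a code of $t_k$. It is *reduced* if the following conditions hold.

- **(N1)** If $k\ge2$, $a_1\ge1$ and $a_2=0$, then $\gamma_2\ne\alpha$.
- **(N2)** If $3\le i\le k$, $a_{i-1}\ge1$ and $a_i=0$, then $\gamma_{i-1}\ne\alpha$.

Say that $u_{i-1}$ and $u_i$ are *twins* if $u_{i-1}=w0$ and $u_i=w1$ for some $w$. Such a $w$ is necessarily proper. Now $u_{i-1}$ has the form $w0$ with $w$ proper if and only if $a_{i-1}\ge1$, and in that case $u_{i-1}^+=w1$. Hence
$$u_{i-1}\text{ and }u_i\text{ are twins}\iff a_{i-1}\ge1\text{ and }a_i=0. \tag{2}$$

**Theorem 5.5.** *Every stage has exactly one reduced code. If this code has length $k\ge2$, then the stage is not basic and its last word is $u_k$.*

*Proof.* Call a code *greedy* if, for every $i\ge2$, the stage $t_i$ is not basic and has last word $u_i$. We show that every stage has exactly one greedy code, and then that the greedy codes are the reduced ones.

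*Step 1: uniqueness.* A basic stage has exactly one greedy code, of length $1$.

Let $t:D\to C$ be a non-basic stage with last word $v$, and write $t[v]=\gamma[0]$. Since a chart is not surjective, $D\setminus vC$ is nonempty. It is therefore a segment $D(u)$. By Proposition 4.2(1), $v=u^+0^a$ for a unique $a$. The map $\gamma^{-1}t$ sends $D(u)$ onto $1C$, so there is a unique stage $s$ on $D(u)$ with $t=s*(a,\gamma)$.

The greedy codes of $t$ are exactly the greedy codes of $s$ followed by $(a,\gamma)$. Uniqueness follows by induction on the length of a code.

*Step 2: existence.* Define the *size* of a stage $t$ as the least number of cones $xC$ in a partition of its domain such that each $t[x]$ is a chart or the identity. The size is finite because $t$ is tabular. It is enough to show that, in Step 1, $s$ has smaller size than $t$.

Take a minimal partition for the non-basic stage $t$. All the maps $t[x]$ are charts. By the definition of the last word, the rightmost cone of the partition lies in $vC$. Hence $vC$ is a union of cones of the partition.

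For every remaining cone $xC$, the chart $\gamma^{-1}t[x]$ has its image in $1C$. By Proposition 3.3(2) it equals $[1y]$ for some word $y$. Thus $s[x]=[y]$, which is a chart or the identity. So $s$ has smaller size.

*Step 3: greedy is equivalent to reduced.* We argue by induction on the length $k$, the case $k=1$ being trivial. Assume that the code truncated to length $k-1$ is greedy, equivalently reduced.

Let $k=2$. A word $w0$ ending $D(u_1)$ must be $u_1$ itself, and $t_1[u_1]$ is the identity rather than $[1]$. So $u_2$ is the last word of $t_2$, by Proposition 5.3. If $t_2$ is basic on $wC$, it follows that $u_2=w1$ and $u_1=w0$. Moreover $\gamma_2[0]=[1]$, so $\gamma_2=\alpha$. Conversely, these equalities make $t_2$ basic. By (2), the code is greedy if and only if (N1) holds.

Let $k\ge3$. By Proposition 5.3, $u_k$ fails to be the last word of $t_k$ exactly when $u_k=w1$ and $t_{k-1}[w0]=[1]$. In that case $w0$ is the shortest word ending $D(u_{k-1})$, and $t_{k-1}[w0]$ is a chart. So $w0$ is the last word of $t_{k-1}$, which is $u_{k-1}$. Then $\gamma_{k-1}[0]=[1]$, so $\gamma_{k-1}=\alpha$. The converse is immediate. By (2), $u_k$ is the last word of $t_k$ if and only if (N2) holds for $i=k$.

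It remains to see that $t_k$ is then not basic. If it were basic on $wC$, we would have $u_k=w1$ and $\gamma_k=\alpha$. Then $t_{k-1}$ would be basic on $w0C$. This is impossible, since $k-1\ge2$ and the truncated code is greedy. ∎

## 6. The normal form

### 6.1. From stages to elements of V

To a stage $t$ with domain $D$ we associate the element $\widehat t\in V$ defined by
$$\widehat t\,\sigma_D=[0],\qquad\widehat t\,|_D=[1]\,t .$$

For $\gamma\in\Gamma$, let $\widetilde\gamma\in V$ be the identity on $0C$ and satisfy $\widetilde\gamma[1]=[1]\gamma$. Let $\rho\in V$ be the identity on $1C$ and satisfy $\rho[0]=[0]\lambda^{-1}$. Finally, define $\pi\in V$ by
$$\pi[00]=[10],\qquad\pi[01]=[0],\qquad\pi[1]=[11].$$

**Proposition 6.1.** *If $(a_1;\,a_2,\gamma_2;\,\dots;\,a_k,\gamma_k)$ is a code of $t$, then*
$$\widehat t=(\widetilde\gamma_k\,\pi\,\rho^{a_k})\cdots(\widetilde\gamma_2\,\pi\,\rho^{a_2})\;\alpha\lambda^{-a_1}.$$
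*In particular, $\widehat t\in\Gamma$ when $t$ is basic.*

*Proof.* For $k=1$, Proposition 4.2(3) gives $\widehat t\,\lambda^{a_1}[0]=[1]$ and $\widehat t\,\lambda^{a_1}[1]=[0]$. Thus $\widehat t=\alpha\lambda^{-a_1}$.

Now let $t$ have domain $D(u)$, and put $v=u^+0^a$ and $h=\rho^a\,\widehat t$. Then $h\,\sigma_u\lambda^a=[0]$. By Proposition 4.2(2), $h[v]=[00]$ and $h\sigma_v=[01]$. On $D(u)$ we have $h=[1]t$. Therefore
$$\widetilde\gamma\pi h\,[v]=[1]\gamma[0],\qquad\widetilde\gamma\pi h\,\sigma_v=[0],\qquad\widetilde\gamma\pi h\,|_{D(u)}=[1]\gamma[1]\,t .$$
So $\widetilde\gamma\pi h$ is the element associated with $t*(a,\gamma)$. ∎

### 6.2. When to stop

An *expression* of $g\in V$ is an equality $g=\gamma\,\widehat t$, where $\gamma\in\Gamma$ and $t$ is a stage. Its *domain* is the domain of $t$.

An element $g$ has an expression with domain $D$ if and only if $g\sigma_D$ is a chart, and that expression is then unique. Indeed, $\gamma$ is determined by $g\sigma_D=\gamma[0]$, and $\gamma^{-1}g$ maps $D$ onto $1C$.

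Every $g$ has at least one expression. To see this, take $D=D(1^j0)$ with $j$ large, so that $\sigma_D=[1^{j+1}]$.

**Definition 6.2.** A *witness* for a stage $t:D\to C$ is a successor $v$ which ends $D$ and satisfies $t[v]=[1]$. A stage with no witness is *final*.

**Proposition 6.3.** *Let $g=\gamma\,\widehat t$ be an expression with domain $D$. Then $g$ has an expression with strictly smaller domain if and only if $t$ is not final.*

*More precisely, if $v$ is a witness, then $g$ has an expression with domain $D\setminus vC$, whose stage is the restriction of $[0]^{-1}t$.*

*Proof.* Let $v=u^+$ be a witness. By Proposition 4.2(2), $\sigma_u[1]=\sigma_D$. Hence the map $\varphi=\widehat t\,\sigma_u$ satisfies $\varphi[1]=[0]$ and $\varphi[0]=[11]$. By Proposition 3.3(3), $\varphi=\mu^{-1}[0]$.

It follows that $\mu\,\widehat t=\widehat s$ for a stage $s$ on $D(u)=D\setminus vC$, and that $g=(\gamma\mu^{-1})\,\widehat s$. Since $t$ maps $D(u)$ onto $0C$ and $\mu[10]=[1]$, we get $s=[0]^{-1}t$ on $D(u)$.

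Conversely, suppose that $g\sigma_{D'}$ is a chart for a segment $D'\subsetneq D$. By Proposition 3.3(2), $\sigma_D=\sigma_{D'}[w]$ for a nonempty word $w$. Both $\sigma_D$ and $\sigma_{D'}$ fix the largest point of $C$, so $w=1^j$ with $j\ge1$.

By Proposition 4.2(2), $\sigma_{D'}[1^{j-1}]=\sigma_u$ for some proper word $u$. Then $\sigma_{u^+}=\sigma_D$, so $u^+$ ends $D$. The map $\varphi=\widehat t\,\sigma_u$ is a chart by Proposition 3.3(1), and it satisfies $\varphi[1]=[0]$. By Proposition 3.3(3), $\varphi[0]=[11]$. This means that $t[u^+]=[1]$, so $u^+$ is a witness. ∎

### 6.3. The main theorem

**Theorem 6.4.** *Every element $g$ of $V\setminus\Gamma$ can be written in exactly one way as*
$$g=\gamma\;(\widetilde\gamma_k\,\pi\,\rho^{a_k})\cdots(\widetilde\gamma_2\,\pi\,\rho^{a_2})\;\alpha\lambda^{-a_1}, \tag{3}$$
*where $k\ge2$, $\gamma,\gamma_i\in\Gamma$ and $a_i\ge0$ satisfy* (N1), (N2) *and*

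- **(N3)** *$\gamma_k\ne\lambda^j\alpha$ for all $j\ge1$, and $\gamma_k\ne\alpha$ if $a_k=0$.*

*No such product belongs to $\Gamma$.*

*Proof.* We first identify the final stages in terms of their reduced codes. The basic stage on $uC$ has the witness $u1$, so it is not final.

Let $t$ have a reduced code of length $k\ge2$. If $v$ is a witness, then $t[v]$ is a chart. Since $u_k$ is the last word of $t$, we have $v=u_k1^j$ for some $j\ge0$. For such a word,
$$t[v]=\gamma_k[01^j]=\gamma_k\mu^j[0].$$
This equals $[1]=\alpha[0]$ if and only if $\gamma_k=\alpha\mu^{-j}=\lambda^j\alpha$. The word $u_k1^j$ is always a successor when $j\ge1$, and it is a successor for $j=0$ if and only if $a_k=0$. Therefore $t$ is final if and only if (N3) holds.

By Theorem 5.5 and Proposition 6.1, it remains to prove that the number of expressions of $g$ with a final stage is one if $g\notin\Gamma$, and zero if $g\in\Gamma$.

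Segments are totally ordered. By Proposition 6.3, an expression has a final stage if and only if its domain is the smallest possible. So there is at most one such expression.

Suppose $g\in\Gamma$. Then $g\sigma_{0^{a+1}}=g\lambda^a\alpha[0]$ is a chart for every $a$. Every segment strictly contains $D(0^{a+1})$ for large $a$, so no domain is smallest.

Suppose $g\notin\Gamma$. Choose an expression $g=\gamma\,\widehat t$ for which the reduced code of $t$ has the least length $k$. By Proposition 6.1, $k\ge2$. If $t$ is final, we are done. Otherwise let $v=u_k1^j$ be a witness, and let $s$ be the stage given by Proposition 6.3.

If $j=0$, then $\gamma_k=\alpha$ and $s=[0]^{-1}\alpha[1]\,t_{k-1}=t_{k-1}$. This contradicts the choice of $k$. So $j\ge1$, and we claim that $s$ is final.

Put $w=u_k1^{j-1}$, a proper word. The chart $\alpha\,t[w]$ satisfies $\alpha\,t[w1]=[0]$. By Proposition 3.3(3), $\alpha\,t[w0]=[11]$. Hence $t[w0]=[01]$ and $s[w0]=[1]$.

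The words ending the domain of $s$ are the words $w01^i$, and $s[w01^i]=[1^{i+1}]$. The only candidate for a witness is thus $w0$. This word is not a successor, because $w$ is proper. So $s$ is final. ∎

For example, the element exchanging the cones $00C$ and $01C$ and fixing $1C$ has the normal form $\alpha\cdot\pi\cdot\alpha\lambda^{-1}$. Here $k=2$, $a_1=1$, $a_2=0$, $\gamma_2=1$ and $\gamma=\alpha$.

**Theorem 6.5.** *Thompson's group $V$ has a rational cross-section.*

*Proof.* Consider the alphabets
$$O=\{\alpha,\beta,\beta^{-1}\},\qquad I=\{\widetilde\alpha,\widetilde\beta,\widetilde\beta^{-1}\},\qquad A=O\cup I\cup\{\pi,\rho\}.$$
Let $N\subset O^*$ and $\widetilde N\subset I^*$ be the regular languages of alternating words.

In (3), write $\gamma$ and each $\widetilde\gamma_i$ as alternating words, and write $\alpha\lambda^{-a_1}$ as $\alpha(\beta^{-1}\alpha)^{a_1}$. By Proposition 3.1, this gives a bijection from the set of all data $(\gamma;\,a_1;\,a_2,\gamma_2;\,\dots;\,a_k,\gamma_k)$ with $k\ge2$ onto the regular language
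$$M=N\,(\widetilde N\,\pi\,\rho^*)^{+}\,\alpha(\beta^{-1}\alpha)^* .$$
Here $X^+$ denotes $XX^*$, and $\epsilon$ will denote the empty word. A word of $M$ violates (N1), (N2) or (N3) if and only if it belongs, respectively, to
$$\begin{aligned}
E_1&=\big(\{\epsilon\}\cup A^*(A\setminus I)\big)\;\widetilde\alpha\,\pi\,\alpha(\beta^{-1}\alpha)^+,\\
E_2&=A^*\;\pi\,\widetilde\alpha\,\pi\,\rho\;A^*,\\
E_3&=O^*(\widetilde\alpha\widetilde\beta)^+\widetilde\alpha\,\pi\,A^*\ \cup\ O^*\,\widetilde\alpha\,\pi\,(A\setminus\{\rho\})\,A^* .
\end{aligned}$$
The language
$$L=N\cup\big(M\setminus(E_1\cup E_2\cup E_3)\big)$$
is regular. By Proposition 3.1 and Theorem 6.4, it maps bijectively onto $V$. ∎

### 6.4. The subgroups F and T

**Proposition 6.6.** *An element $g$ written in the form (3) belongs to $T$ if and only if $\gamma_2,\dots,\gamma_k\in\langle\lambda\rangle\alpha$. It belongs to $F$ if and only if, in addition, $\gamma\in\langle\lambda\rangle\alpha$.*

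*Consequently the words of $L$ representing elements of $T$, or of $F$, form regular languages.*

*Proof.* We first check that $\Gamma\cap F=\langle\lambda\rangle$. The map $\lambda$ is increasing. An increasing element of $\Gamma$ sends $0C$ to an initial interval. By Proposition 3.1, this interval is a cone $0^{i+1}C$ or the complement of a cone $1^{i+1}C$. These are the images of $0C$ under $\lambda^i$ and $\lambda^{-i}$, and the image determines the element.

Since $\Gamma\subset T$, we have $g=\gamma\,\widehat t\in T$ if and only if $\widehat t\in T$. This holds if and only if $t$ is increasing.

Basic stages are increasing. A graft $t*(a,\gamma')$ is the composite of $\gamma'\alpha$ with the map equal to $[0]t$ on the domain of $t$ and sending the new cone increasingly onto $1C$. So the graft preserves the cyclic order if and only if $t$ is increasing. It is increasing if and only if, in addition, $\gamma'\alpha\in F$. This proves the assertion about $T$, by induction on $k$.

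When $t$ is increasing, $\alpha\,\widehat t$ is increasing. Then $g=(\gamma\alpha)(\alpha\,\widehat t)$ belongs to $F$ if and only if $\gamma\alpha$ does.

Finally, the alternating words representing the elements of $\langle\lambda\rangle$ and of $\langle\lambda\rangle\alpha$ form regular languages. ∎

## 7. Some open questions

A rational cross-section is a necessary condition for each of the stronger structures mentioned in Section 1. Theorem 6.5 shows that none of them can be ruled out for $V$ on this ground, although Bodart's theorem rules them all out for its subgroup $H_2$. We do not prove that $V$ has any of them. Three questions remain.

1. Is $V$ autostackable, or does it have a finite complete rewriting system? A first step would be a cross-section closed under taking subwords, and $L$ does not have this property.

2. Does $V$ have a quasi-geodesic rational cross-section? An automatic structure would give one. Our pointer may travel far in an unbalanced tree, whereas Birget's words have length $O(n\log n)$ for an element with $n$ leaves [Bi]. It is natural to try rebalancing the tree as the pointer moves.

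3. Do the Higman–Thompson groups of higher arity have rational cross-sections? We used arity two when we removed a single piece from a trivalent tree and obtained a trivalent tree again.

## 8. The letters and maps of this paper

| Symbol | Definition | Role |
|---|---|---|
| $\alpha,\beta$ | $0\leftrightarrow1$; $\ 0\mapsto10\mapsto11\mapsto0$ | generate the modular group $\Gamma$ |
| $\lambda,\mu$ | $\alpha\beta$, $\ \alpha\beta^{-1}$ | move one step down the tree |
| $\widetilde\gamma$ | $\gamma$ acting inside $1C$ | moves the pointer |
| $\rho$ | $\lambda^{-1}$ acting inside $0C$ | halves the next piece |
| $\pi$ | $00\mapsto10,\ 01\mapsto0,\ 1\mapsto11$ | cuts off a piece and grafts it |
| $\sigma_D$ | Definition 4.1 | parametrizes the part not yet cut off |
| $\widehat t$ | Section 6.1 | the element of $V$ reached at stage $t$ |
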